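\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\s}{{\mathfrak s}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\id}{\mathrm{id}}
\newcommand{\reg}{\mathrm{reg}}
\newtheorem*{definition}{Definition}
\newtheorem*{SpecAss}{Special Assumptions}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\begin{document}
\title{Large Discrete Sets in Complex Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that every complex space of positive dimension contains continuum
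many inequivalent discrete subsets of the same cardinality. This proves a
conjecture of Winkelmann. We also obtain rigid sets, unavoidable sets and
sets with measure hyperbolic complement without any pseudoconvexity
assumption.
\end{abstract}
\maketitle

\section{Introduction}
Call two subsets of a complex space $X$ \emph{equivalent} if an automorphism
of $X$ maps one onto the other. Extending work of Rosay and Rudin \cite{RR}
and of Kaliman on $\C^n$, Winkelmann \cite{W} proved the following for every
non-compact Stein manifold $X$.
\begin{enumerate}
\item Some discrete $D\subset X$ is \emph{rigid}, i.e., preserved by no
automorphism other than the identity.
\item Given an irreducible affine variety $V$ with $\dim V=\dim X$, some
discrete $D\subset X$ meets the image of every non-degenerate holomorphic
map $V\to X$.
\item The discrete subsets of $X$ fall into uncountably many equivalence
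classes.
\item Some discrete $D\subset X$ has measure hyperbolic complement.
\end{enumerate}
His proofs apply to \emph{weakly Stein} manifolds, which by definition carry
a plurisubharmonic exhaustion with taut sublevel sets and with level sets
without interior points. Andrist and Ugolini \cite[\S6]{AU} later gave
another approach to (2), which also treats non-closed subvarieties of $\C^N$.

Winkelmann conjectured \cite[\S5]{W} that (3) needs no hypothesis: every
complex space of positive dimension should contain uncountably many
inequivalent discrete subsets of the same cardinality. He verified this for
compact spaces, and found two inequivalent infinite discrete sets in every
manifold with a non-constant holomorphic function. Our main result is this
conjecture, with the largest possible number $\cc=2^{\aleph_0}$ of classes.

\begin{theorem}\label{A}
Let $X$ be a complex space with $\dim X>0$.

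Then $X$ contains $\cc$ pairwise inequivalent discrete subsets of the same
cardinality. If $X$ is not compact, they can be chosen infinite.
\end{theorem}

The other three statements do need a hypothesis. By \cite{W}, (1) fails for
$\C\times\P_1$, while (2) and (4) fail for the complement of a point in
$\P_2$. It turns out that the plurisubharmonic exhaustion is superfluous and
that the following condition suffices.

\begin{definition}
A \emph{bounded entire curve} in $X$ is a non-constant holomorphic map
$\C\to X$ with relatively compact image. We call $X$ \emph{compactly
hyperbolic} if it contains no such curve.
\end{definition}

\begin{theorem}\label{B}
Let $X$ be a non-compact, irreducible, compactly hyperbolic complex space.

Then there are $\cc$ pairwise inequivalent infinite discrete sets
$D\subset X$, each having all of the following properties:
\begin{enumerate}
\item $D$ is rigid.
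\item $D$ meets the image of every non-degenerate holomorphic map from every
irreducible algebraic variety, of any dimension, to $X$.
\item $X\setminus D$ is measure hyperbolic.
\end{enumerate}
\end{theorem}

Note that $D$ no longer depends on the source variety. The hypothesis of
theorem~\ref{B} is not necessary, and we do not characterize the spaces for
which its assertions hold. For rigid sets in holomorphically convex
manifolds, however, proposition~\ref{convex} gives an exact criterion.

Theorem~\ref{B} reduces theorem~\ref{A} essentially to spaces containing a
bounded entire curve. There the normal family arguments of \cite{RR} and
\cite{W} are not available. We show instead that such a curve forces the
existence of $\cc$ inequivalent \emph{finite} sets (theorem~\ref{curve}).
This is the main part of the paper.

Theorem~\ref{A} is proved in \S\ref{s-ineq}. Theorem~\ref{B} follows by
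applying theorem~\ref{rigid} to an infinite discrete set containing the sets
of theorems~\ref{unav} and~\ref{mh}.

\section{Compactly hyperbolic spaces}
Complex spaces have countable topology and are taken to be reduced.
(Theorem~\ref{A} for a non-reduced space follows from the same statement for
its reduction.) Discrete subsets are closed. A holomorphic map is
\emph{non-degenerate} if its image has interior points. A non-degenerate map
from a connected manifold to an irreducible space $X$ is a submersion into
$X_\reg$ on a dense open set. The group $\Aut(X)$, with locally uniform
convergence of $\phi$ and $\phi^{-1}$, is a Polish group. The stabilizer of a
subset $D$ is written $\Aut(X,D)$.

Taut manifolds contain no entire curves, so weakly Stein manifolds are
compactly hyperbolic. So is every holomorphically separable space, and every
space admitting a holomorphic map with discrete fibers to a compactly
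hyperbolic one. In particular the class contains all domains in or over
$\C^n$, whether pseudoconvex or not.

We use three standard consequences of the reparametrization lemma of Brody
and the extension theorem of Kwack (see \cite[\S3.6, \S6.3]{Ko}).
\begin{itemize}
\item[(H1)] If $X$ is compactly hyperbolic, $K\subset X$ is compact and $M$
is a manifold, the holomorphic maps $M\to X$ with values in $K$ form a
compact set.
\item[(H2)] For such $X$ and $K$, every holomorphic map from the punctured
disc to $X$ with values in $K$ extends to the disc.
\item[(H3)] If $X$ contains a bounded entire curve, it contains a uniformly
continuous one.
\end{itemize}
We also use canonical resolution of singularities \cite{BiM,Wl}. For
irreducible $X$ there are a connected manifold $Y$ and a proper surjective
holomorphic map $\pi:Y\to X$, biholomorphic over $X_\reg$, such that every
automorphism of $X$ lifts to $Y$.

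\section{Preparations}
In this section $X$ is irreducible, compactly hyperbolic and of positive
dimension. The downward induction in the next proof is that of
\cite[lemmas 4.3, 4.4]{RR}, and the counting of points comes from \cite{W}.
By placing the points in open shells rather than on level sets we avoid the
maximum principle.

\begin{lemma}\label{RR}
Let $M$ be a connected manifold, $U\Subset M$ a domain and $C\subset M$
compact. Let $\mathcal N\subset\Hol(U,X)$ be a closed set of non-degenerate
maps. Let $K,K'\subset X$ be compact with $K\subset\operatorname{int}K'$, and
let $\mu\ge0$ be an integer.

Then there is a discrete subset $E$ of $X$, disjoint from $K$, such that
$F(C)\subset K'$ for every holomorphic $F:M\to X$ with $F|_U\in\mathcal N$
and $\#(F(M)\cap E)\le\mu$.
\end{lemma}
\begin{proof}
Choose domains $W_1\Subset W_2\Subset\dots$ containing $U\cup C$ whose union
is relatively compact in $M$. Exhaust $X$ by compact sets $L_0=K$, $L_1=K'$,
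$L_2,\dots$ with $L_l\subset\operatorname{int}L_{l+1}$. For $l\ge1$ let
$\mathcal F_l$ be the set of holomorphic maps $F:W_{l+1}\to L_{l+1}$ with
$F|_U\in\mathcal N$ and
$F(\overline{W_l})\not\subset\operatorname{int}L_l$. It is compact by (H1).

If $F\in\mathcal F_l$, then $F$ is a submersion at some point of the
non-empty open set $F^{-1}(X\setminus L_{l-1})$. Hence there are $\mu+1$
points outside $L_{l-1}$ which lie in the image of every map close to $F$.
By compactness there is a finite set $E_l\subset X\setminus L_{l-1}$ meeting
the image of each $F\in\mathcal F_l$ in more than $\mu$ points. Put
$E=\bigcup E_l$.

Let $F$ be as in the statement. Then $F(W_l)\subset L_l$ for large $l$.
Since $F|_{W_{l+1}}\notin\mathcal F_l$, the inclusion
$F(W_{l+1})\subset L_{l+1}$ implies $F(W_l)\subset L_l$. Thus
$F(W_1)\subset K'$.
\end{proof}

Given $U$, fix a closed ball $B\subset U$ and a base $O_1,O_2,\dots$ of
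non-empty open subsets of $X$, and put
\[
\mathcal N_k=\{F\in\Hol(U,X): F(B)\supset O_i\text{ for some }i\le k\}.
\]
These sets are closed and increase with $k$. Every non-degenerate map is an
interior point of one of them.

\section{Rigid sets}
\begin{theorem}\label{rigid}
Let $X$ be non-compact, irreducible and compactly hyperbolic, and let
$D_0\subset X$ be discrete.

Then $D_0$ is contained in $\cc$ pairwise inequivalent rigid discrete sets.
\end{theorem}
\begin{proof}
We follow the strategy of \cite[\S4]{W}. Exhaust the resolution $Y$ by
domains $Y_1\Subset Y_2\Subset\dots$ such that the sets
$K_k=\pi(\overline{Y_k})$ satisfy $K_k\subset\operatorname{int}K_{k+1}$. For
$k=2,3,\dots$ let $E_k$ be given by lemma~\ref{RR} for $M=Y_k$, $U=Y_1$,
$C=\overline{Y_{k-1}}$, $\mathcal N=\mathcal N_k$, $K=K_k$, $K'=K_{k+1}$ and
\[
\mu=k+\#\bigl(K_k\cap(D_0\cup E_2\cup\dots\cup E_{k-1})\bigr).
\]
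Then $D=D_0\cup\bigcup E_k$ is discrete and $\mu=k+\#(K_k\cap D)$.

Let $D'$ differ from $D$ in $r<\infty$ points. Each $\phi\in\Aut(X,D')$
satisfies $\#(\phi(K_k)\cap D)\le r+\#(K_k\cap D)$. Applying the lemma to
$\phi^{\pm1}\circ\pi$, we find a number $k_0$ and a neighbourhood of the
identity in $\Aut(X,D')$ on which $\phi^{\pm1}(K_{k-1})\subset K_{k+1}$ for
all $k\ge k_0$. By (H1), $\Aut(X,D')$ is locally compact. It acts effectively
by diffeomorphisms on the connected manifold $X_\reg$, so it is a Lie group
\cite{BoM}. Being separable, it has countably many components.

For $b\in X$ let $G_b=\Aut(X,D\setminus\{b\})$. There are only countably many
such groups. The stabilizer of $b$ in $G_b$ lies in $\Aut(X,D)$, hence
$\dim G_b\le d:=\dim\Aut(X,D)+2\dim_\C X$. Choose distinct points
$s_1,\dots,s_{d+1}\notin D$ successively as follows. Consider the pointwise
stabilizers, in the groups $G_b$, of the subsets of
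$\{s_1,\dots,s_{i-1}\}$, and let $s_i$ be moved by each of their non-trivial
identity components. This excludes only countably many proper analytic
subsets. Any $d$ of the points $s_i$ then have discrete stabilizer in every
$G_b$.

Let $D_1=D\cup\{s_1,\dots,s_{d+1}\}$. For any $b\in X$ the identity component
of $\Aut(X,D_1\setminus\{b\})$ fixes $D_1\setminus\{b\}$ pointwise and is
therefore trivial. Consequently
\[
\mathcal A=\{\phi\in\Aut(X):\phi(D_1\setminus\{b\})=D_1\setminus\{a\}
\text{ for some }a,b\in X\}
\]
is countable. Let $Z$ be the union of the sets $\phi^{-1}(D_1)$ for
$\phi\in\mathcal A$ and of the fixed point sets of all
$\phi\in\mathcal A\setminus\{\id\}$. It is a countable union of proper
analytic subsets.

If $x,x'\notin Z$ and $\phi(D_1\cup\{x\})=D_1\cup\{x'\}$, then
$\phi\in\mathcal A$ (take $a=\phi(x)$, $b=\phi^{-1}(x')$), and hence
$\phi(x)=x'$. If $x=x'$, this forces $\phi=\id$. So the sets $D_1\cup\{x\}$
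with $x\notin Z$ are rigid, and each is equivalent to only countably many
others.
\end{proof}

Since singular spaces are allowed, the theorem applies to Remmert
reductions. This shows that among holomorphically convex manifolds the
obstruction seen in $\C\times\P_1$ is the only one.

\begin{proposition}\label{convex}
A connected, non-compact, holomorphically convex manifold $M$ contains a
rigid discrete set if and only if no non-zero holomorphic vector field on
$M$ annihilates all holomorphic functions on $M$.
\end{proposition}
\begin{proof}
Let $r:M\to X$ be the Remmert reduction. Suppose $v$ is such a vector field
and $D$ is discrete. Choose a holomorphic function $h\not\equiv0$ on $X$
vanishing on $r(D)$. Then $(h\circ r)v$ is complete, because $r$ is proper,
and its flow fixes $D$.

Suppose there is no such field. By Cartan's theorem~A and Grauert's direct
image and base change theorems, the general fiber of $r$ carries no non-zero
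holomorphic vector field, so its automorphism group is discrete. Let
$A=\{\phi\in\Aut(M):r\circ\phi=r\}$. If $\phi_j\to\id$ in $A$, every general
point is fixed by almost all $\phi_j$, so by Baire's theorem some $\phi_j$ is
the identity. Thus $A$ is discrete, hence countable. Take $D_1,Z\subset X$ as
in the preceding proof, and $x\notin r^{-1}(Z)$ fixed by no element of
$A\setminus\{\id\}$. Then $x$ together with one point over each point of
$D_1$ forms a rigid set.
\end{proof}

\section{Groups with few orbits}
The following notation is used in this section and the next.
\begin{SpecAss}
\begin{enumerate}
\item $X$ is irreducible of dimension $n>0$ with canonical resolution
$\pi:Y\to X$. We regard $\Omega=X_\reg$ also as a subset of $Y$.
\item $G=\Aut(X)$ is identified with the group of its lifts, which is a
closed subgroup of $\Aut(Y)$.
\item $d$ is the distance of a complete hermitian metric on $Y$. For compact
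$K\subset Y$, the closed $r$-neighbourhood of $K$ is $K[r]$, and
$\|g\|_K=\max_{x\in K}\max\{d(gx,x),d(g^{-1}x,x)\}$.
\end{enumerate}
\end{SpecAss}
Clearly $\|g_1\cdots g_l\|_K\le\sum\|g_i\|_{K[\tau]}$ if this sum is at most
$\tau$. We write $\langle g,h\rangle=hgh^{-1}g^{-1}$. For each $K$ there is a
constant $C$ such that
\begin{equation}\label{comm}
\|\langle g,h\rangle\|_{K[r]}\le
C\tau^{-1}\|g\|_{K[r+\tau]}\,\|h\|_{K[r+\tau]}
\end{equation}
whenever $r+\tau\le2$ and both norms on the right are at most $\tau/C$.
Indeed, if $g=\id+a$ and $h=\id+b$ in a chart, then
$hg-gh=(b\circ g-b)-(a\circ h-a)$. Apply Cauchy's inequality and evaluate at
$h^{-1}g^{-1}x$. The use of this estimate for iterated commutators is due to
Ghys \cite{Gh}.

\begin{definition}
A subgroup of $G$ has \emph{few orbits} if for every $k$ it has fewer than
$\cc$ orbits on $\Omega^k$.
\end{definition}

\begin{lemma}\label{few}
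The property of having few orbits passes to subgroups of countable index, to
stabilizers of points of $\Omega$, and to normal subgroups with solvable
quotient.
\end{lemma}
\begin{proof}
The first two cases are clear. For the third we may assume that $H/N$ is
abelian. Let $\kappa<\cc$ be an infinite bound for the number of $H$-orbits
on $\Omega^{2k}$, and let $T$ be the set of $N$-orbits on $\Omega^k$. Then
$H/N$ has at most $\kappa$ orbits on $T\times T$, and also on $T$. An abelian
group acting transitively on a set $T_0$ has $\#T_0$ orbits on
$T_0\times T_0$. Hence $\#T\le\kappa\cdot\kappa=\kappa$.
\end{proof}

The proof of the next lemma borrows the commutator approximation of the
Solovay--Kitaev theorem (see \cite{DN}).

\begin{lemma}\label{SK}
Let $H\subset G$ be a closed subgroup, $S$ a connected real Lie group with
simple Lie algebra $\s$, and $\chi:H\to S$ a continuous homomorphism. Assume
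that $\log\chi(W)$ spans $\s$ for all small neighbourhoods $W$ of the
identity.

Then $\chi$ is surjective.
\end{lemma}
\begin{proof}
Fix a compact $K\subset Y$ and a norm on $\s$. Say that $(\eta,\theta,r)$ is
\emph{attained} if every $\xi\in\s$ with $|\xi|\le\eta$ lies within $\eta/2$
of $\log\chi(h)$ for some $h\in H$ with $\|h\|_{K[r]}\le\theta$. Subtracting
such a logarithm from a vector of length greater than $\eta$, we can shorten
it by $\eta/2$. So the Campbell--Hausdorff formula gives:

$(*)$ If $(\eta,\theta,r)$ is attained and $\eta$ is small in terms of
$Q\in\N$, then every $\xi$ with $|\xi|\le Q\eta$ lies within $2\eta$ of
$\log\chi(h)$ for a product $h$ of at most $2Q$ such elements.

\emph{Step 1: $(\eta_1,\theta_1,2)$ is attained for arbitrarily small
$\eta_1,\theta_1>0$.} A subspace invariant under $\Ad\chi(H)$ is an ideal. So
there are $a_1,\dots,a_l\in H$ such that the vectors $\Ad\chi(a_i)\xi$ span
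$\s$ for every $\xi\ne0$. Take $g$ close to the identity with
$\xi=\log\chi(g)\neq0$, and put $\eta_1=4|\xi|\sum\|\Ad\chi(a_i)\|$. Every
vector of length at most $\eta_1$ is within $\eta_1/4$ of a sum
$\sum n_i\Ad\chi(a_i)\xi$ with integers $n_i$ bounded independently of $g$.
This sum equals $\log\chi(\prod a_ig^{n_i}a_i^{-1})+O(|\xi|^2)$.

\emph{Step 2.} There are $a,C>0$ with the following property. If
$(\eta,\theta,r+\tau)$ and $(\eta',\theta',r+\tau)$ are attained, where
$\eta,\eta'$ are small, $\theta,\theta'\le\tau/C$ and $r+\tau\le2$, then
$(a\eta\eta',C\tau^{-1}\theta\theta',r)$ is attained.

Indeed, since $\s=[\s,\s]$, there is $c>0$ such that every $\xi$ with
$|\xi|\le cQ^2\eta\eta'$ is a sum of $\dim\s$ brackets $[\xi_i,\xi_i']$ with
$|\xi_i|\le Q\eta$ and $|\xi'_i|\le Q\eta'$. Approximate $\xi_i$ and $\xi_i'$
by $(*)$ and multiply the corresponding commutators. This approximates $\xi$
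with error $O(Q\eta\eta')+O(Q^3\eta\eta'(\eta+\eta'))$. Fix $Q$ large, put
$a=cQ^2$ and use \eqref{comm}.

\emph{Step 3.} Put $\theta_N=2^{-N}/(9CN)$ and $\eta_N=a^{N-1}\eta_1^N$,
where $\eta_1<1/a$ is small and $(\eta_1,\theta_1,2)$ is attained. Then
$(\eta_N,\theta_N,1+2^{-k})$ is attained for all $N$, where
$k=\lceil\log_2N\rceil$. This follows by induction from step~2, applied to
$\lfloor N/2\rfloor$ and $\lceil N/2\rceil$ with $\tau=2^{-k}\ge1/(2N)$.

Now fix $Q'\ge3/(a\eta_1)$ and let $N$ be large. If $s\in S$ and
$|\log s|\le3\eta_N$, then $(*)$ yields a product $h$ of at most $2Q'$
elements, each of norm at most $\theta_{N+1}$ on $K[1]$, such that
$|\log(\chi(h)^{-1}s)|\le3\eta_{N+1}$. Iterating, we see that $s$ lies in the
closure of $\{\chi(h):\|h\|_K\le2Q'\sum_{i>N}\theta_i\}$.

Thus $\overline{\chi(W)}$ is a neighbourhood of the identity for every
neighbourhood $W$ of the identity in $H$. By Baire's theorem in $H$, the
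subgroup $\chi(H)$ is not meager. As a continuous image of a Polish space it
has the Baire property. By the theorem of Pettis \cite[9.9]{Ke} it is open,
hence equal to $S$.
\end{proof}

\begin{proposition}\label{jets}
Let $H\subset G$ be a closed subgroup with few orbits and let $x\in\Omega$.

Then the closed subgroup of all $g\in H$ having the same $2$-jet at $x$ as
the identity has few orbits.
\end{proposition}
\begin{proof}
For a closed subgroup $H'\subset H$ fixing $x$, the real span of
$\{\log Dg(x):g\in W\}$ is the same for all small neighbourhoods $W$ of the
identity in $H'$. Call it $\g(H')$. It is invariant under conjugation by
$Dg(x)$ for all $g\in H'$, hence it is a Lie algebra. Among the $H'$ with few
orbits choose one for which $\g=\g(H')$ has minimal dimension. Passing to the
open subgroup generated by a small $W$, we may assume that all $Dg(x)$ lie in
the connected Lie group with Lie algebra $\g$.

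Suppose that $\g$ has a simple quotient $\s$. Conjugation by $Dg(x)$ defines
a continuous homomorphism $\chi$ from $H'$ to the adjoint group of $\s$. The
pointwise stabilizer in $H'$ of a finite subset of $\Omega$ has few orbits,
so it has the same algebra $\g$. By lemma~\ref{SK}, $\chi$ is surjective on
this stabilizer. Hence $\ker\chi$ has the same orbits as $H'$ on every
$\Omega^k$. But $\g(\ker\chi)$ lies in the kernel of $\g\to\s$, contradicting
minimality.

So $\g$ is solvable. Then the group of $2$-jets of $H'$ at $x$ is solvable,
and lemma~\ref{few} applies.
\end{proof}

\section{Bounded entire curves}
\begin{theorem}\label{curve}
Let $X$ be any complex space containing a bounded entire curve.

Then $\Aut(X)$ has $\cc$ orbits on $X^k$ for some $k$.
\end{theorem}

We first note:

$(**)$ Let $X'$ be an irreducible component of an $\Aut(X)$-invariant
analytic subset. Then subsets (or tuples of points) of $X'$ which are all
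equivalent under $\Aut(X)$ fall into countably many classes under $\Aut(X')$.

This holds because the stabilizer of $X'$ has countable index in $\Aut(X)$.

By (H3) there is a uniformly continuous bounded entire curve $f$. Take the
last member of the chain $X\supset\Sing X\supset\Sing\Sing X\supset\dots$
which contains $f(\C)$, and an irreducible component of it containing
$f(\C)$. By $(**)$ we may replace $X$ by this component. So we may adopt the
special assumptions and suppose that $y=f(0)\in\Omega$.

\emph{For the rest of this section we assume that $G$ has few orbits, and we
derive a contradiction.} Let $H\subset G$ be the group of elements with
trivial $2$-jet at $y$. It has few orbits by proposition~\ref{jets}.

The plan is as follows. Iterated commutators in $H$ agree with the identity
to high order at $y$, so by a Liouville type estimate they hardly move the
points of the curve. On the other hand, $H$ gives rise to a Lie algebra of
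formal vector fields at a point $p$ of the curve, and this algebra contains
elements whose iterated brackets keep moving $p$.

\begin{lemma}\label{pigeon}
There are a point $p=f(t_0)\in\Omega$ with $0<|t_0|\le1$ and a sequence
$g_j\in H$ such that $\|g_j\|_K=O(e^{-j})$ for every compact $K\subset Y$,
and $d(g_jp,p)\ge\exp(-j^{n+2})$ for large $j$.
\end{lemma}
\begin{proof}
Take a disc $\Delta$ in the punctured unit disc which $f$ embeds into
$\Omega$. The equivalence relation $f(t')\in Hf(t)$ on $\Delta$ is a
projection of a closed subset of $H\times\Delta\times\Delta$, so it has the
Baire property. If all its classes were meager, the theorems of
Kuratowski--Ulam and Mycielski \cite[8.41, 19.1]{Ke} would give $\cc$
inequivalent points. Hence the class of some $t_0$ is not meager. Put
$p=f(t_0)$.

Fix a compact set $K\ni p$ and let $W=\{w\in H:\|w\|_{K[2]}<\delta\}$ with
$\delta$ small. Countably many translates $hW$ cover $H$, so
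$\overline{Wp}$ contains an embedded disc $h^{-1}f(\Delta')$. Thus for small
$\epsilon$ the set $Wp$ contains more than $1/\epsilon$ points at mutual
distance at least $\epsilon$.

By Cauchy's inequalities, an element of $W$ is determined on $K$ up to
$e^{-2j}$ by $O(j^n)$ Taylor coefficients, each known up to $e^{-O(j)}$. So
$W$ splits into $\exp(O(j^{n+1}))$ classes whose members are
$e^{-2j}$-close to each other on $K$. For large $j$ some class contains
$w,w'$ with $d(wp,w'p)\ge\exp(-j^{n+2}/2)$. The inverses of the elements of
$W$ have uniformly bounded derivatives on $K[1]$. Hence $g=w^{-1}w'$
satisfies $\|g\|_K\le e^{-j}$ and $d(gp,p)\ge\exp(-j^{n+2})$ for large $j$.
Finally let $K$ exhaust $Y$ slowly as $j$ grows.
\end{proof}

Fix coordinates $z$ centered at $p$ on a neighbourhood of
$\overline{B_3}$ in $\Omega$, where $B_r=\{|z|<r\}$. Let $K_0\subset Y$ be a
compact set containing $B_3$ and $\pi^{-1}(f(\C))$.

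\begin{lemma}\label{liouville}
There is a constant $C$ with the following property. If $g\in G$ satisfies
$\|g\|_{K_0}\le1/C$, and $g-\id$ vanishes to order $N\ge1$ at $y$, then
$|z(gp)|\le(C/N)^{N/2}$.
\end{lemma}
\begin{proof}
Cover $\overline{f(\C)}$ by finitely many local embeddings of $X$ into
affine spaces. By uniform continuity there is $r>0$ such that, for
$\|g\|_{K_0}$ small, $f$ and $gf$ map each disc $\{|t-a|<2r\}$ into a fixed
compact part of the domain of one of these embeddings, say $\iota_a$. The
function $u_a=\log|\iota_agf-\iota_af|$ is subharmonic on this disc. Any two
embeddings are locally bi-Lipschitz equivalent. So $u_a\le C_1$, and
$u_a\le u_b+C_1$ on overlaps, with $C_1$ independent of $g,a,b$. Put
$A=C_1/r^2$ and
\[
u(t)=\max\{u_a(t)-A|t-a|^2: a\in r\Z[i],\ |t-a|<2r\}.
\]
Every $t$ is within $r$ of a lattice point, so terms with $|t-a|\ge3r/2$ can
be omitted from the maximum. Hence $u+A|t|^2$ is subharmonic on $\C$, and so
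is $u+A|t|^2-N\log|t|$. The maximum principle on $\{|t|\le\sqrt N\}$ gives
$u(t_0)\le C_1+AN-\frac N2\log N$.
\end{proof}

Next we attach vector fields to automorphisms near the identity by
interpolating their iterates, as in \cite{GV}. For $m\in\N$ let $c_0=0$ and
\[
c_s=\frac{(-1)^{s+1}\,m!^2}{s\,(m-s)!\,(m+s)!}\qquad(0<|s|\le m).
\]
Then $|c_s|\le1/|s|$, and $P'(0)=\sum c_sP(s)$ for polynomials of degree at
most $2m$. If $\Phi$ is holomorphic on $\{|s|\le R\}$ with $R\ge2m$,
Hermite's remainder formula for the nodes $-m,\dots,m$ gives
\begin{equation}\label{hermite}
\Bigl|\Phi'(0)-\sum c_s\Phi(s)\Bigr|\le(2m/R)^{2m}\sup|\Phi|.
\end{equation}
In the coordinates $z$ we define the vector field
$\lambda(g)=\sum_{|s|\le m}c_s(g^s-\id)$.

\begin{lemma}\label{interp}
Let $m$ be large, $\delta\le m^{-10}$ and
$\|g\|_{K_0[1]},\|h\|_{K_0[1]}\le\delta$.
\begin{enumerate}
\item $|\lambda(g)|\le1$ on $B_1$, and $|\lambda(g)(0)|\ge|g(0)|/2$.
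\item $\bigl|[\lambda(g),\lambda(h)]-
\sum_{s,t}c_sc_t\lambda(\langle g^s,h^t\rangle)\bigr|\le\delta^{m/2}$ on $B_1$.
\item If $\phi\in G$ fixes $p$ and $m$ is large in terms of $\phi$, then
$|\phi_*\lambda(g)-\lambda(\phi g\phi^{-1})|\le\delta^{m/2}$ on a ball about
$0$ depending only on $\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $g^s-\id=O(|s|\delta)$, and hence
$g^s(0)=sg(0)+O(s^2\delta|g(0)|)$ by Cauchy's inequality. Since
$\sum sc_s=1$, this gives (1).

Let $T\varphi=\varphi\circ g-\varphi$. Cauchy's inequality on balls shrinking
by $1/(4m)$ at each step gives $|T^iz|\le(Cm\delta)^i$ on $B_{9/4}$ for
$1\le i\le2m$. The map
\[
g_s=\sum_{i=0}^{2m}\binom{s+m}{i}(T^iz)\circ g^{-m}
\]
is a polynomial in $s\in\C$ of degree at most $2m$, equal to $g^s$ for
integers $|s|\le m$. So its $s$-derivative at $0$ is $\lambda(g)$. For
$|s|\le R=\delta^{-1/2}$ the binomial coefficient is at most $(2R)^i$ in
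modulus, whence $g_s-\id=O(m\delta^{1/2})=O(m^{-4})$ on $B_2$. Define $h_t$
in the same way.

Using local inverses, $\Phi(s,t)=\lambda(\langle g_s,h_t\rangle)$ is defined
on $B_1$, holomorphic and bounded by $1$ for $|s|,|t|\le R$. It vanishes for
$st=0$, and its mixed derivative at the origin is $[\lambda(g),\lambda(h)]$.
Applying \eqref{hermite} in each variable bounds the left side of (2) by
$(2m+1)(4m^2\delta)^m\le\delta^{m/2}$. For (3), apply \eqref{hermite} to
$\phi\circ g_s\circ\phi^{-1}$.
\end{proof}

To discard the errors in this lemma we use a variant of Robinson's field of
asymptotic numbers. Fix a non-principal ultrafilter on $\N$. Statements about
sequences indexed by $j$ are required to hold for a set of $j$ in this
ultrafilter. A complex sequence $(a_j)$ is \emph{moderate} if
$|a_j|\le\exp(j^A)$ for some $A$, and \emph{negligible} if
$|a_j|\le\exp(-j^A)$ for every $A$. The moderate sequences modulo the
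negligible ones form a field $\F\supset\C$. It is algebraically closed,
because a monic polynomial with moderate coefficients has moderate roots.

From now on $m=\lfloor e^{\sqrt j}\rfloor$, and we suppress the index $j$. A
\emph{combination} is a sequence of finite formal sums $V=\sum a_ig_i$, with
$a_i\in\C$ and $g_i\in H$, such that the \emph{mass} $\sum|a_i|$ is moderate
and $\max_i\|g_i\|_K=O(e^{-j})$ for every compact $K$. Put
$\lambda(V)=\sum a_i\lambda(g_i)$, and extend
\[
g*h=\sum_{s,t}c_sc_t\,\langle g^s,h^t\rangle
\]
bilinearly. By \eqref{comm}, $V*V'$ is again a combination. Its mass is at
most $4m^2$ times the product of the masses of $V$ and $V'$.

The Taylor series of $\lambda(V)$ at $0$ defines a formal vector field over
$\F$. Let $L$ be the $\F$-vector space of all fields so obtained. Let
$\Gamma\subset H$ be the subgroup of elements with trivial $2$-jet at $p$.
We have:
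\begin{itemize}
\item[(L1)] $L$ is a Lie algebra normalized by $\Gamma$.
\item[(L2)] Some element of $L$ does not vanish at $0$.
\item[(L3)] No smooth formal curve through $0$ over $\F$ is fixed pointwise
by $\Gamma$.
\end{itemize}
Here (L1) follows from lemma~\ref{interp}(2) and (3), and (L2) from
lemmas~\ref{pigeon} and~\ref{interp}(1). As for (L3), $\Gamma$ has few orbits
by proposition~\ref{jets}, so $p$ is an isolated point of the analytic set of
its fixed points. By the Nullstellensatz, the components of the maps
$\phi-\id$ with $\phi\in\Gamma$ generate an ideal of $\C\{z\}$ containing a
power of the maximal ideal. This implies (L3).

If positive integer weights $d_i$ are assigned to coordinates $x_i$, the
monomial field $x^a\partial_i$ has weight $\sum_l a_ld_l-d_i$. The
\emph{initial form} of a non-zero formal field is the sum of its terms of
lowest weight.

\begin{lemma}\label{model}
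There are formal coordinates $x$ over $\F$ centered at $0$, positive integer
weights, and $v_1,\dots,v_l\in L$ whose initial forms $e_\alpha$, of weights
$w_\alpha$, satisfy
\[
e_1(0)\ne0,\qquad
e_\alpha=\sum_{w_\beta+w_\gamma=w_\alpha}
\mu_{\alpha\beta\gamma}[e_\beta,e_\gamma]
\quad\text{with }\mu_{\alpha\beta\gamma}\in\F.
\]
\end{lemma}
\begin{proof}
Let $L_0$ be the subalgebra of fields vanishing at $0$, and $\g$ the Lie
algebra of their linear parts. The space $E=\{v(0):v\in L\}$ is non-zero and
$\g$-invariant.

\emph{Case 1: $E$ contains no $\g$-invariant line.} By Lie's theorem a Levi
subalgebra $\s\subset\g$ acts non-trivially on $E$. Then $E'=\s E\ne0$,
$\s E'=E'$ and $[\s,\s]=\s$. Give all coordinates weight $1$. Take elements
of $L$ whose values form a basis of $E'$, and elements of $L_0$ whose linear
parts form a basis of $\s$.

\emph{Case 2: there is $b\in L$ such that $b(0)$ spans a $\g$-invariant
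line.} Choose formal coordinates with $b=\partial_1$, and let $\Sigma$ be the
$x_1$-axis. The space $L_1=\F b+L_0$ is a subalgebra, so
$\partial_1^iv\in L_1$ for all $v\in L_1$ and all $i$. Therefore every
$v\in L_1$ is tangent to $\Sigma$, and its Jacobian matrix along $\Sigma$
lies in $\g[[x_1]]$.

For $\phi\in\Gamma$ we have $\phi_*b-b\in L_0$. Thus $\phi_*b$ is tangent to
$\Sigma$, which means $\phi(\Sigma)=\Sigma$. By (L3), some $\phi$ restricts
to $x_1+ax_1^r+\dots$ with $a\ne0$, where necessarily $r\ge3$. Then
$(\phi_*b-b)|_\Sigma$ vanishes to order exactly $r-1\ge2$. Applying $\ad b$,
we find elements of $L_0$ whose restrictions to $\Sigma$ have order exactly
$2$ and exactly $1$.

So the finite-dimensional Lie algebra $\mathfrak h$ of $2$-jets of $L_0$ maps
onto the solvable algebra spanned by $x_1\partial_1$ and $x_1^2\partial_1$.
Its radical $\mathfrak r$ also maps onto this algebra. Hence there is
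$c\in L_0$ with $2$-jet in $[\mathfrak r,\mathfrak r]$ and
$c|_\Sigma=(x_1^2+\dots)\partial_1$. Let
$\F\partial_1=F_1\subset F_2\subset\dots$ be a composition series of the
$\g$-module $\F^n$. Since $[\mathfrak r,\mathfrak r]$ acts as zero on every
irreducible finite-dimensional $\mathfrak h$-module, the linear part of $c$
maps $F_i$ into $F_{i-1}$.

Adapt the coordinates to this flag by a linear change fixing $\partial_1$.
Give $x_1$ weight $1$, and for $i\ge2$ give the coordinates of the block
$F_i/F_{i-1}$ weight $2n+2i$. Write $x'=(x_2,\dots,x_n)$. The monomials of
$c$ are of three kinds.
\begin{itemize}
\item Those of degree $0$ in $x'$ are multiples of $x_1^a\partial_1$ with
$a\ge2$.
\item Those of degree $1$ in $x'$ are multiples of $x_1^ax_u\partial_v$, where
the block of $v$ is not later than that of $u$. If it is earlier, the weight
is at least $2$. If it is the same, the weight is $a$, and $a\ge1$.
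\item Those of higher degree in $x'$ have weight at least $2(2n+4)-4n=8$.
\end{itemize}
So the initial form of $c$ is $e_3=x_1^2\partial_1+2x_1\Theta$, where
$\Theta$ is a linear field of weight $0$ in the variables $x'$. The initial
forms of $b$ and $\frac12[b,c]$ are $e_1=\partial_1$ and
$e_2=x_1\partial_1+\Theta$. They satisfy $[e_1,e_2]=e_1$, $[e_1,e_3]=2e_2$
and $[e_2,e_3]=e_3$.
\end{proof}

\begin{proof}[End of the proof of theorem~\ref{curve}]
Choose combinations $V^0_\alpha$ representing $v_\alpha$. Choose moderate
representatives of the $\mu_{\alpha\beta\gamma}$, and weighted homogeneous
ones of the $e_\alpha$. Truncate the coordinate change of lemma~\ref{model}
at an order so high that the initial forms are unaffected, and represent it
by polynomial maps $z=\psi(x)$ with moderate coefficients and $\psi(0)=0$.

\emph{Rescaling.} Let $P_r$ be the polydisc of radius $r$. For $\rho>0$ and a
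vector field $u$ on $B_1$ put
\[
\psi_\rho(x)=\psi(\rho^{d_1}x_1,\dots,\rho^{d_n}x_n),\qquad
T_\alpha u=\rho^{-w_\alpha}\psi_\rho^*u .
\]
On a polydisc of non-negligible radius, $\psi$ takes values in $B_1$, and
$(D\psi)^{-1}$ and $\psi^*\lambda(V^0_\alpha)$ are moderately bounded. The
terms of $\psi^*\lambda(V^0_\alpha)$ of weight at most $w_\alpha$ differ
negligibly from $e_\alpha$. We estimate the remaining terms by the Schwarz
lemma in $\rho$. This gives a moderate $\Lambda\ge4$ such that, whenever
$1/\rho$ is moderate and at least $\Lambda$,
\begin{equation}\label{start}
\sup_{P_2}|T_\alpha\lambda(V^0_\alpha)-e_\alpha|\le
\Lambda\rho+\text{negligible},
\end{equation}
and $T_\alpha$ increases suprema by at most a moderate factor.

Enlarge $\Lambda$ so that it exceeds $2m$, $1/|e_1(0)|$, the masses of the
$V^0_\alpha$, and
$4m^2(1+\max_\alpha\sup_{P_2}|e_\alpha|)\sum|\mu_{\alpha\beta\gamma}|$.
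Then choose $A\in\N$ such that
\[
q=j^A,\qquad N=2^q\ge e^j\Lambda^4,
\]
and put $\rho=\Lambda^{-3}(2\Lambda q)^{-q}$. Note that $1/\rho$ is moderate
and that $q\le m$.

\emph{Iteration.} For $0\le k<q$ define the formal sums
\[
V_\alpha^{k+1}=\sum\mu_{\alpha\beta\gamma}\,V^k_\beta*V^k_\gamma .
\]
By induction they have the following properties.
\begin{itemize}
\item[(a)] The mass of $V^k_\alpha$ is at most $\Lambda^{2^{k+1}-1}$.
\item[(b)] Each $g$ occurring in $V^k_\alpha$ satisfies
$\|g\|_{K_0[2-k/q]}\le\exp(-j2^{k-1})$.
\item[(c)] For each such $g$, the map $g-\id$ vanishes at $y$ to order at
least $2^k+1$.
\end{itemize}
For (b), let $\delta_k$ be the largest of these norms. Then
$\delta_0=O(e^{-j})$, and \eqref{comm} gives
$\delta_{k+1}\le Cm^3\delta_k^2$. For (c), the commutator of maps tangent to
the identity with orders $a+1$ and $b+1$ has order at least $a+b+1$.

\emph{Lower bound.} By (a), (b) and lemma~\ref{interp}(2), on $B_1$
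\[
\Bigl|\lambda(V^{k+1}_\alpha)-
\sum\mu_{\alpha\beta\gamma}[\lambda(V^k_\beta),\lambda(V^k_\gamma)]\Bigr|
\le\bigl(\Lambda^4e^{-jm/4}\bigr)^{2^k}\le\Lambda^4e^{-jm/4},
\]
which is negligible. Let $\epsilon_k$ be the maximum over $\alpha$ of
$\sup|T_\alpha\lambda(V^k_\alpha)-e_\alpha|$ on $P_{2-k/q}$. If
$w_\beta+w_\gamma=w_\alpha$, then $T_\alpha[u,u']=[T_\beta u,T_\gamma u']$.
Hence lemma~\ref{model}, Cauchy's inequality and \eqref{start} give
\[
\epsilon_0\le\Lambda\rho+\nu,\qquad
\epsilon_{k+1}\le\Lambda q\,\epsilon_k+\nu\quad\text{as long as }\epsilon_k\le1,
\]
with a negligible $\nu$ independent of $k$. By induction,
\[
\epsilon_k\le(2\Lambda q)^k(\Lambda\rho+\nu)\le2\Lambda^{-2}\le
\frac1{2\Lambda}\qquad(0\le k\le q).
\]
Since $|e_1(0)|\ge1/\Lambda$, it follows that $\lambda(V_1^q)(0)$ is not
negligible.

\emph{Upper bound.} Let $g$ occur in $V^q_1$ and let $|s|\le m$. By (b) and
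(c), lemma~\ref{liouville} applies to $g^s$ with our $N$. Together with (a)
this gives
\[
|\lambda(V^q_1)(0)|\le2m\Lambda^{2N-1}(C/N)^{N/2}
\le(C\Lambda^4/N)^{N/2}\le(Ce^{-j})^{N/2}.
\]
As $N\ge e^j$, this is negligible. The contradiction proves the theorem.
\end{proof}

\section{Inequivalent discrete subsets}\label{s-ineq}
\begin{proof}[Proof of theorem~\ref{A}]
Suppose first that $\Aut(X)$ has $\cc$ orbits on some $X^k$. Enlarge the set
of entries of each $k$-tuple to a discrete set, which we take infinite if $X$
is not compact and of cardinality $k$ otherwise. A discrete set contains only
countably many $k$-tuples, so each equivalence class of discrete sets accounts
for only countably many orbits. Hence our sets form $\cc$ classes.

By theorem~\ref{curve} we may therefore assume that $X$ is compactly
hyperbolic. Let $X'$ be an irreducible component of positive dimension. If
$X'$ is not compact, apply theorem~\ref{rigid} to $X'$ with $D_0$ infinite,
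and use $(**)$. If $X'$ is compact, it is Kobayashi hyperbolic by Brody's
theorem. Its Kobayashi distance is then a non-constant continuous
$\Aut(X')$-invariant function on the connected space $X'\times X'$. By
$(**)$, $\Aut(X)$ has $\cc$ orbits on $X^2$, and we are in the first case.
\end{proof}

\section{Unavoidable sets}
In the last two sections $X$ is non-compact, irreducible and compactly
hyperbolic. We exhaust it by compact sets
$K_k\subset\operatorname{int}K_{k+1}$, $k\ge0$.

\begin{theorem}\label{unav}
There is a discrete set $D\subset X$ which meets $F(V)$ for every irreducible
algebraic variety $V$ and every non-degenerate holomorphic map $F:V\to X$.
\end{theorem}
\begin{proof}
Give $X$ a metric whose bounded sets are relatively compact. By (H1) there is
a sequence $\frac12>r_1>r_2>\dots$ tending to $0$ such that every holomorphic
map $\{|t|<\frac12\}\to K_k$ has oscillation less than $2^{-k}$ on
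$\{|t|\le r_k\}$.

For each $k$ there is $\epsilon_k\in(0,r_{k+1})$ such that every holomorphic
map $\{\epsilon_k<|t|<\frac12\}\to K_k$ has oscillation less than $2^{-k}$ on
$\{r_{k+1}\le|t|\le r_k\}$. Otherwise (H1) would give a limit map on the
punctured disc, whose extension by (H2) would violate the choice of $r_k$.

For $k\ge l\ge1$ apply lemma~\ref{RR} to $M=(\Delta^*)^l$, where $\Delta^*$
is the punctured unit disc, with a domain $U$ depending only on $l$, and with
\[
C=\{\epsilon_k\le|t_i|\le\tfrac12\ \forall i\},\quad
\mathcal N=\mathcal N_k,\quad K=K_{k-1},\quad K'=K_k,\quad\mu=0.
\]
The union $D$ of the resulting sets is discrete.

Let $F:(\Delta^*)^l\to X\setminus D$ be non-degenerate, and put
$A_k=\{r_k\le|t_i|\le\frac12\ \forall i\}$. For large $k$, $F$ maps the above
set $C$ into $K_k$. Changing one coordinate at a time, we see that
$F(A_{k+1})$ lies within distance $l2^{-k}$ of $F(A_k)$. Hence $F$ has
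relatively compact image on $\bigcup A_k$. By (H2) it extends on each slice
in a given variable, and by (H1) these extensions are equicontinuous. So,
one variable after another, $F$ extends holomorphically to
$\{|t_i|<\frac12\ \forall i\}$.

Now let $F:V\to X\setminus D$ be non-degenerate. By Hironaka's theorem we may
assume that $V$ is the complement of a normal crossing divisor in a connected
compact manifold $\overline V$. By what we have shown, $F$ extends to
$\overline V$. Then $F(\overline V)$ is a compact analytic subset of $X$ with
interior points. This is impossible, since $X$ is irreducible and not
compact.
\end{proof}

\section{Discrete sets with measure hyperbolic complements}
\begin{theorem}\label{mh}
There is a discrete set $D\subset X$ such that $X\setminus D$ is measure
hyperbolic. More precisely, the Kobayashi--Eisenman pseudovolume of
$X\setminus D$ is bounded below by a volume form near each regular point.
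\end{theorem}
\begin{proof}
Let $M$ be the unit ball in $\C^n$, where $n=\dim X$. Fix a volume form
$\omega$ on $X_\reg$ and an exhaustion of $X_\reg$ by compact sets $Q_k$. If
$F(0)\in X_\reg$, let $J(F)$ be the density of $F^*\omega$ at $0$. For each
$k\ge1$ apply lemma~\ref{RR} with $U=\frac12M$, $C=\overline U$,
$K=K_{k-1}$, $K'=K_k$, $\mu=0$ and
\[
\mathcal N=\{F\in\Hol(U,X):F(0)\in Q_k,\ J(F)\ge1\}.
\]
Let $D$ be the union of the resulting sets. If $F:M\to X\setminus D$ is
holomorphic and $F(0)\in Q_k$, then $J(F)<1$ or $F(U)\subset K_k$. In the
second case (H1) bounds $J(F)$ in terms of $k$. So on $Q_k\setminus D$ the
pseudovolume is at least a positive multiple of $\omega$.
\end{proof}

\end{document}
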